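\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\BG}{B\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ba}{\bar a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title[A short proof of the Chevalley normal form theorem]{A short proof of the Chevalley normal form theorem for automorphic Lie algebras on the Riemann sphere}
\author{Claude}
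\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knibbeler showed that an automorphic Lie algebra on the Riemann sphere has a Chevalley normal form, with explicit structure constants, whenever the action of its symmetry group on the underlying simple Lie algebra extends to $\SL(2,\C)$. His proof relies on the classification of the polyhedral groups and on a case by case study of their characters. We give a short proof which needs neither. The scalar invariants of all degrees come from the derivative of a Hauptmodul, and the vector-valued invariants then come from an average over the poles. One argument covers all groups and all orbits of poles, and it produces the same generators and structure constants.
\end{abstract}

\maketitle

\section{Introduction}

An automorphic Lie algebra is made of rational maps from the Riemann sphere to a finite dimensional complex Lie algebra $\g$. One fixes a finite group $\Gamma$ acting on both, together with an orbit $S$ on the sphere, and keeps the equivariant maps that are regular away from $S$. Lombardo and Mikhailov \cite{LM} introduced these algebras for the study of integrable systems, building on Mikhailov's reduction group \cite{M}. They are also instances of the equivariant map algebras of Neher, Savage and Senesi \cite{NSS}.

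A central problem is to find a basis over the ring of automorphic functions whose brackets resemble those of a Chevalley basis. Lombardo and Sanders \cite{LS} solved it for $\mathfrak{sl}(2,\C)$. Knibbeler, Lombardo and Sanders \cite{KLS1} went on to inner actions on $\mathfrak{sl}(N,\C)$ without nonzero fixed vectors, and named such bases Chevalley normal forms. In \cite{KLS2} they related the structure constants to a $2$-cocycle on the root system.

A general method first appeared for the modular group. Knibbeler, Lombardo and Veselov \cite{KLV} considered actions on $\g$ that extend to $\SL(2,\C)$, and used an intertwining operator to reduce $\g$-valued modular forms to scalar ones. Knibbeler \cite{K} carried this method to the sphere. His main result, \cite[Theorem 3.5]{K}, gives a Chevalley normal form and its cocycle for every simple $\g$, every polyhedral group, every orbit of poles and every action that extends to $\SL(2,\C)$. We know of no other proof in this generality.

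Most of the work in \cite{K} goes into the scalar invariants. Their generators are guessed among the products of ground forms, and must be shown to have the right degree and trivial character. This uses the classification of the polyhedral groups and a five-part lemma on characters, which is checked on explicit matrices and forms for each family. It continues with a count of the kernels of two homomorphisms, and with a further computation for the cyclic and odd dihedral groups.

In this paper we replace all of that by one identity. The derivative of a Hauptmodul is an invariant $\Delta$ of degree $-2$, and the generator of degree $2m$ is
\[
P_{2m}=\Delta^{-m}\prod_i \I_i^{\,m-\lfloor m/\nu_i\rfloor}.
\]
Here $\I_i$ is the automorphic function attached to the $i$th exceptional orbit, and $\nu_i$ is the order of a stabiliser on that orbit. The right-hand side is visibly invariant and of degree $2m$, and its exponents display the cocycle. We also write the intertwiner as an average over the poles, so that its properties need no calculation. This proves Theorems 2.1 and 3.3--3.5 of \cite{K}. Besides basic field theory, we use only that representations of $\SL(2,\C)$ are polynomial and the standard structure theory of simple Lie algebras.

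The theorems, the intertwining matrix and the reduction to scalar invariants are due to \cite{K,KLV}, and the tools we bring to them are classical. The Hauptmodul and the expression of its Jacobian in ground forms go back to Klein \cite{Klein}. Doyle and McMullen \cite[Section 5]{DM} pass between invariants and differentials by means of $X\rd Y-Y\rd X$, as we do. Integer parts at elliptic points are familiar from modular forms and orbifold canonical rings \cite[Chapter 2]{Sh}, \cite{VZB}. Our average is Laguerre's centre of gravity with respect to a point \cite[Part Five, Chapter 2]{PS}.

Section \ref{sec:inv} determines the scalar invariants, and Section \ref{sec:alia} deduces the normal form. The proof is complete at that point. Section \ref{sec:ex} contains an application and an example, and Section \ref{sec:disc} some closing comments.

\section{Homogeneous invariants from the Hauptmodul}
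\label{sec:inv}

\subsection{Orbits and forms}

We regard the Riemann sphere as the set of lines in $\C^2$, and write $v=(X,Y)^T$ and $z=X/Y$. Let $\BG\subset\SL(2,\C)$ be a finite group containing $-\mathrm{Id}$. Then $\Gamma=\BG/\{\pm\mathrm{Id}\}$ acts faithfully on the sphere. Put $n=|\Gamma|$, and let $\nu_p$ be the order of the stabiliser in $\Gamma$ of a point $p$.

For each $p$ choose a vector $\hat p$ spanning it, and put $L_p(v)=\det(\hat p,v)$. A nonzero homogeneous rational function $f$ of $v$ is a constant times a finite product of integer powers of the $L_p$. We write $\ord_pf$ for the exponent of $L_p$. These orders determine $f$ up to a constant. We call $f$ \emph{invariant} if $f(\gamma v)=f(v)$ for all $\gamma\in\BG$. The form
\[
N_p=\prod_{\gamma\in\Gamma}L_{\gamma p}
\]
has degree $n$, and it vanishes to order $\nu_p$ at each point of the orbit of $p$.

Fix an orbit $S$, and let $P$ be any nonzero multiple of $N_s$, where $s\in S$. Let
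\[
R=\C[X,Y,P^{-1}],
\]
and let $R_k$ be its part of degree $k\in\Z$. A homogeneous $f\neq0$ lies in $R$ exactly when $\ord_pf\ge0$ for all $p\notin S$.

Let $S_i$, $i\in\Omega$, be the finitely many orbits with nontrivial stabilisers, and let $\nu_i$ be the value of $\nu_p$ on $S_i$. The \emph{ground form} $F_i$ is any nonzero multiple of $\prod_{p\in S_i}L_p$. We put
\[
\I_i=F_i^{\nu_i}/P .
\]
The orbit $S$ may be one of the $S_i$, in which case that $\I_i$ is a nonzero constant. For $m\in\Z$, let $\res_i(m)=m-\nu_i\lfloor m/\nu_i\rfloor$ be the residue of $m$ modulo $\nu_i$. This section proves the following result.

\begin{Theorem}[{\cite[Theorem 2.1]{K}}]
\label{thm:inv}
The ring $R_0^{\BG}$ is a polynomial ring $\C[t]$. For $m\in\Z$ we have $R_{2m+1}^{\BG}=\{0\}$ and $R_{2m}^{\BG}=\C[t]\,P_{2m}$, where
\[
P_{2m}=P^{\ell}\prod_{i\in\Omega}F_i^{\res_i(m)},\qquad
\ell=\frac1n\Big(2m-\sum_{i\in\Omega}|S_i|\res_i(m)\Big)\in\Z .
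\]
\end{Theorem}

\subsection{The Hauptmodul and its derivative}

The first lemma is well known, and we include a proof for completeness. Choose $q\notin S$ and define the Hauptmodul $t=N_q/P$. It maps the complement of $S$ onto $\C$, and has a pole of order $\nu_s$ at each $s\in S$.

\begin{Lemma}
\label{lem:haupt}
We have $\C(z)^\Gamma=\C(t)$. For $p\notin S$, the function $N_p/P$ is a nonzero multiple of $t-t(p)$.
\end{Lemma}

\begin{proof}
Let $p\notin S$ and $s\in S$. The function $N_p/P$ has the same zeros and poles as $\prod_{\gamma\in\Gamma}(L_p/L_s)\circ\gamma^{-1}$, so it is invariant. As a map of the sphere it has degree $n$. In particular $\C(t)\subset\C(z)^\Gamma$, and both fields have index $n$ in $\C(z)$, so they are equal. Thus $N_p/P$ is a rational function of $t$. This function has degree one, because degrees multiply under composition. Its zero is $t(p)$ and its pole is $\infty$.
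\end{proof}

It follows that $\ord_p(t-t(p))=\nu_p$ for $p\notin S$. It also follows that each $\I_i$ is a polynomial in $t$ of degree at most one, so any nonconstant $\I_i$ generates $\C[t]$.

\begin{Lemma}
\label{lem:delta}
The function $\Delta=P^{-2}\prod_{i\in\Omega}F_i^{\nu_i-1}$ is invariant and has degree $-2$.
\end{Lemma}

\begin{proof}
Since $t$ has degree zero in $v$, we have $X\partial_Xt+Y\partial_Yt=0$. Hence
\[
\rd t=D\cdot(Y\rd X-X\rd Y),\qquad D=\frac{\partial_Xt}{Y}=-\frac{\partial_Yt}{X}.
\]
Both $\rd t$ and $Y\rd X-X\rd Y=\det(\rd v,v)$ are preserved by $\BG$. So $D$ is invariant, and it has degree $-2$. In each of the charts $Y=1$ and $X=1$ it is the derivative of $t$, up to sign. Therefore $\ord_pD=\nu_p-1$ for $p\notin S$, and $\ord_pD=-\nu_p-1$ for $p\in S$. These are the orders of $\Delta$, so $\Delta$ is a constant multiple of $D$.
\end{proof}

\subsection{Invariants of each degree}

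\begin{proof}[Proof of Theorem \ref{thm:inv}]
The element $-\mathrm{Id}$ rules out odd degrees. For degree $2m$ we claim that
\begin{equation}
\label{eq:key}
P_{2m}=\Delta^{-m}\prod_{i\in\Omega}\I_i^{\,m-\lfloor m/\nu_i\rfloor}.
\end{equation}
On the right, the exponent of $F_i$ is $-m(\nu_i-1)+\nu_i(m-\lfloor m/\nu_i\rfloor)=\res_i(m)$. The exponent of $P$ is an integer, and it equals $\ell$ because the total degree is $2m$. This proves \eqref{eq:key}, and shows that $P_{2m}$ is invariant.

By Lemma \ref{lem:haupt}, the invariant rational functions of degree $2m$ are therefore the products $f(t)P_{2m}$ with $f$ rational. For $f\ne0$ and $p\notin S$,
\[
\ord_p\big(f(t)P_{2m}\big)=\nu_p\ord_{t(p)}f+\ord_pP_{2m},
\qquad 0\le\ord_pP_{2m}<\nu_p .
\]
This order is nonnegative if and only if $\ord_{t(p)}f\ge0$. As $t(p)$ runs through all of $\C$, the product lies in $R$ if and only if $f$ is a polynomial. Since $P_0=1$, the case $m=0$ gives $R_0^{\BG}=\C[t]$.
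\end{proof}

\section{Automorphic Lie algebras with factorisable action}
\label{sec:alia}

Let $\g$ be any finite dimensional complex Lie algebra, and let $\bar\rho:\SL(2,\C)\to\Aut(\g)$ be a homomorphism of complex Lie groups. Following \cite{K}, the resulting action of $\BG$ on $\g$ is called \emph{factorisable}. The entries of $\bar\rho(g)$ are polynomials in the entries of $g$. Moreover $\g=\bigoplus_{k\in\Z}\g_k$, where $\bar\rho(\diag(\lambda,\lambda^{-1}))$ acts on $\g_k$ as $\lambda^k$.

We view elements of $\g\otimes R$ as $\g$-valued functions of $v$, with the pointwise bracket. Such a function is \emph{equivariant} if $f(\gamma v)=\bar\rho(\gamma)f(v)$ for all $\gamma\in\BG$. The automorphic Lie algebra
\[
\A=\g[X,Y,P^{-1}]_0^{\BG}
\]
consists of the equivariant elements of degree zero.

\subsection{The intertwiner as an average}

Define a vector and a $2\times2$ matrix by
\[
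w(v)=\frac1{|S|}\sum_{s\in S}\frac{\hat s}{L_s(v)},\qquad
M(v)=\big(\,w(v)\;\;v\,\big).
\]
Each $L_s$ divides $P$, so the entries of $M$ lie in $R$. The term indexed by $s$ is the unique vector $u$ on the line $s$ with $\det(u,v)=1$. Since $\BG$ preserves determinants and permutes $S$, we read off:
\begin{enumerate}[label=(\roman*)]
\item $\det M=1$;
\item $M(\gamma v)=\gamma M(v)$ for $\gamma\in\BG$;
\item $M(\lambda v)=M(v)\diag(\lambda^{-1},\lambda)$ for $\lambda\in\C^*$.
\end{enumerate}
Put $\Psi(v)=\bar\rho(M(v))$.

\begin{Theorem}[{\cite[Theorems 3.3 and 3.4]{K}}]
\label{thm:general}
The operator $\Psi$ is an $R^{\BG}$-linear isomorphism of Lie algebras from $\g\otimes R^{\BG}$ onto the equivariant elements of $\g\otimes R$. It sends $\g_k\otimes R_j^{\BG}$ to elements of degree $j-k$. Consequently
\[
\A=\bigoplus_{k\text{ even}}\C[t]\otimes P_k\Psi\g_k .
\]
\end{Theorem}

\begin{proof}
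By (i), $M^{-1}$ also has entries in $R$. As $\bar\rho$ is polynomial, $\Psi$ is an $R$-linear automorphism of the Lie algebra $\g\otimes R$. By (ii),
\[
(\Psi f)(\gamma v)=\bar\rho(\gamma)\Psi(v)f(\gamma v),
\]
so $\Psi f$ is equivariant if and only if $f\in\g\otimes R^{\BG}$. By (iii), $\Psi A$ has degree $-k$ for $A\in\g_k$. Hence $\Psi^{-1}\A=\bigoplus_k\g_k\otimes R_k^{\BG}$, and Theorem \ref{thm:inv} gives the last claim.
\end{proof}

\subsection{The normal form}

Now let $\g$ be simple. The derivation $\rd\bar\rho(\diag(1,-1))$ is inner and diagonalisable, so it equals $\mathrm{ad}\,H$ for an element $H$ of some Cartan subalgebra. Let $\Phi$ be the corresponding root system. Choose a Chevalley basis $H_1,\dots,H_N$, $A_\alpha$ ($\alpha\in\Phi$), as in \cite[Section 25]{H}. Thus $[A_\alpha,A_{-\alpha}]=H_\alpha$ is the coroot of $\alpha$, and $[A_\alpha,A_\beta]=\epsilon(\alpha,\beta)A_{\alpha+\beta}$ when $\alpha+\beta\in\Phi$.

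We have $H_j\in\g_0$ and $A_\alpha\in\g_{k(\alpha)}$, where $k(\alpha)=\alpha(H)$ is additive in $\alpha$. Let $\Phi_{\mathrm{ev}}$ be the set of roots for which $k(\alpha)$ is even. This is all of $\Phi$ when $\bar\rho(-\mathrm{Id})$ is the identity. For $\alpha\in\Phi_{\mathrm{ev}}$ put
\[
h_j=\Psi H_j,\qquad h_\alpha=\Psi H_\alpha,\qquad \ba_\alpha=P_{k(\alpha)}\Psi A_\alpha .
\]
(In \cite{K} the remaining roots are given $\ba_\alpha=0$.) For $\alpha,\beta\in\Phi_{\mathrm{ev}}$ with $k(\alpha)=2a$ and $k(\beta)=2b$, define the symmetric $2$-cocycle
\begin{equation}
\label{eq:cocycle}
\begin{split}
\omega^2(\alpha,\beta)_i
&=\Big\lfloor\frac{a+b}{\nu_i}\Big\rfloor-\Big\lfloor\frac a{\nu_i}\Big\rfloor-\Big\lfloor\frac b{\nu_i}\Big\rfloor\\
&=\frac{\res_i(a)+\res_i(b)-\res_i(a+b)}{\nu_i}\in\{0,1\}.
\end{split}
\end{equation}
The second line is the coboundary by which $\omega^2$ is defined in \cite{K}. We abbreviate $\prod_{i\in\Omega}\I_i^{\omega^2(\alpha,\beta)_i}$ to $\I^{\omega^2(\alpha,\beta)}$.

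\begin{Theorem}[Chevalley normal forms, {\cite[Theorem 3.5]{K}}]
\label{thm:main}
The elements $h_1,\dots,h_N$ and $\ba_\alpha$, $\alpha\in\Phi_{\mathrm{ev}}$, are a basis of $\A$ over $\C[t]$. The bracket is $\C[t]$-bilinear, and
\begin{align*}
[h_j,h_{j'}]&=0,\\
[h_j,\ba_\alpha]&=\alpha(H_j)\,\ba_\alpha,\\
[\ba_\alpha,\ba_{-\alpha}]&=\I^{\omega^2(\alpha,-\alpha)}h_\alpha,\\
[\ba_\alpha,\ba_\beta]&=\epsilon(\alpha,\beta)\,\I^{\omega^2(\alpha,\beta)}\ba_{\alpha+\beta}
&&\text{if }\alpha+\beta\in\Phi,\\
[\ba_\alpha,\ba_\beta]&=0&&\text{if }\alpha+\beta\notin\Phi\cup\{0\}.
\end{align*}
\end{Theorem}

\begin{proof}
These elements form a basis by Theorem \ref{thm:general}. The first two relations hold because $\Psi$ preserves brackets. For the same reason, and by \eqref{eq:key},
\[
[\ba_\alpha,\ba_\beta]
=P_{k(\alpha)}P_{k(\beta)}\,\Psi[A_\alpha,A_\beta]
=\I^{\omega^2(\alpha,\beta)}P_{k(\alpha)+k(\beta)}\,\Psi[A_\alpha,A_\beta].
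\]
As $P_0=1$, this gives the other three.
\end{proof}

\begin{Remark}
These are the generators of \cite{K}. Indeed $\hat s=(\partial_YL_s,-\partial_XL_s)^T$, and $P$ is a multiple of $\prod_{s\in S}L_s^{n/|S|}$. Logarithmic differentiation gives $w=(\partial_YP,-\partial_XP)^T/(nP)$, so $M$ is the matrix called $\Phi_{P,1}$ there.
\end{Remark}

\begin{Remark}
\label{rem:cyclic}
One detail of \cite{K} needs correcting. When $\Gamma$ is cyclic of even order $n$, the table of exponents in \cite[Appendix A]{K} takes residues modulo $n/2$, and half-integer values of $\omega^2$ are allowed just before \cite[Theorem 3.5]{K}. That table would give $P_{-2}=P^{-1}(XY)^{n/2-1}$. This function is not invariant: the generator $\diag(e^{\pi i/n},e^{-\pi i/n})$ of $\BG$ fixes $XY$ and changes the sign of $P$, which is a combination of $X^n$ and $Y^n$. The residues must be taken modulo $\nu_i=n$, as in \cite[Theorem 2.1]{K}. Then \eqref{eq:cocycle} holds for these groups too.
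\end{Remark}

\section{An application and an example}
\label{sec:ex}

Formula \eqref{eq:key} also gives a model of $\A$ in which the group no longer appears. Let $\g$ be arbitrary again. Let $\Omega^*$ be the set of $i$ with $S_i\ne S$, and let $t_i$ be the value of $t$ on $S_i$ for $i\in\Omega^*$.

\begin{Corollary}
The Lie algebra $\A$ is isomorphic to the subalgebra
\[
\bigoplus_{m\in\Z}\g_{2m}\otimes\prod_{i\in\Omega^*}(t-t_i)^{m-\lfloor m/\nu_i\rfloor}\,\C[t]
\]
of $\g\otimes\C(t)$. The isomorphism sends $A\otimes f$, with $A\in\g_{2m}$, to $f\Delta^{-m}\Psi A$.
\end{Corollary}

\begin{proof}
The stated map is injective on $\bigoplus_m\g_{2m}\otimes\C(t)$. It preserves brackets because $[\g_{2a},\g_{2b}]\subset\g_{2a+2b}$. By Lemma \ref{lem:haupt}, formula \eqref{eq:key} and Theorem \ref{thm:general}, the displayed space is the preimage of $\A$.
\end{proof}

For instance, let $S$ be the set of vertices of a regular tetrahedron, octahedron or icosahedron, and let $\Gamma$ be its rotation group. In all three cases the other two exceptional orbits have $\nu_i=3$ and $\nu_i=2$. An affine change of $t$ moves the corresponding $t_i$ to $0$ and $1$. For a given $\bar\rho$ the three models then coincide, which recovers the isomorphisms found in \cite{K}.

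\begin{Example}
Let $\BG$ be generated by $\diag(i,-i)$, so that $\Gamma$ has order two, and let $S=\{\pm1\}$. We take $P=X^2-Y^2$, $F_1=X$, $F_2=Y$ and $t=X^2/P$. Then $\I_1=t$, $\I_2=t-1$, and
\[
P_2=XY,\qquad P_{-2}=\Delta=\frac{XY}{P^2},\qquad
M=\begin{pmatrix}-Y/P&X\\-X/P&Y\end{pmatrix}.
\]
For $\g=\mathfrak{sl}(2,\C)$ with the adjoint action, the normal form is
\begin{gather*}
h=\frac1P\begin{pmatrix}-X^2-Y^2&2XY\\-2XY&X^2+Y^2\end{pmatrix},\\
\ba_\alpha=\frac{XY}{P^2}\begin{pmatrix}-XY&Y^2\\-X^2&XY\end{pmatrix},\qquad
\ba_{-\alpha}=\frac{XY}{P^2}\begin{pmatrix}XY&-X^2\\Y^2&-XY\end{pmatrix}.
\end{gather*}
Its brackets are $[h,\ba_{\pm\alpha}]=\pm2\ba_{\pm\alpha}$ and $[\ba_\alpha,\ba_{-\alpha}]=t(t-1)h$. This is the presentation of the Onsager algebra in \cite[Section 2]{KLV}. The exponents of $t$ and $t-1$ are integers, in agreement with Remark \ref{rem:cyclic}.
\end{Example}

\section{Discussion}
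\label{sec:disc}

The proof never uses the number of exceptional orbits or the possible values of the $\nu_i$. Even the Riemann--Hurwitz relation $\sum_i|S_i|(\nu_i-1)=2n-2$, from which \cite{K} starts, appears only as a by-product: it says that $\Delta$ has degree $-2$.

The hypothesis that the action is factorisable is what allows us to apply $\bar\rho$ to $M$. There are inner actions which are not factorisable \cite[Section 4.2]{K}. Like the theorem of \cite{K}, our argument makes no claim about them.

\begin{thebibliography}{99}

\bibitem{DM} P. Doyle and C. McMullen, \emph{Solving the quintic by iteration}, Acta Math. 163 (1989), 151--180.

\bibitem{H} J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem{Klein} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

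\bibitem{K} V. Knibbeler, \emph{A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere}, arXiv:2503.17801 (2025).

\bibitem{KLS1} V. Knibbeler, S. Lombardo and J. A. Sanders, \emph{Higher-dimensional automorphic Lie algebras}, Found. Comput. Math. 17 (2017), 987--1035.

\bibitem{KLS2} V. Knibbeler, S. Lombardo and J. A. Sanders, \emph{Hereditary automorphic Lie algebras}, Commun. Contemp. Math. 22 (2020); arXiv:1511.06327.

\bibitem{KLV} V. Knibbeler, S. Lombardo and A. P. Veselov, \emph{Automorphic Lie algebras and modular forms}, Int. Math. Res. Not. (2023); arXiv:2002.09388.

\bibitem{LM} S. Lombardo and A. V. Mikhailov, \emph{Reduction groups and automorphic Lie algebras}, Comm. Math. Phys. 258 (2005), 179--202.

\bibitem{LS} S. Lombardo and J. A. Sanders, \emph{On the classification of automorphic Lie algebras}, Comm. Math. Phys. 299 (2010), 793--824.

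\bibitem{M} A. V. Mikhailov, \emph{The reduction problem and the inverse scattering method}, Physica D 3 (1981), 73--117.

\bibitem{NSS} E. Neher, A. Savage and P. Senesi, \emph{Irreducible finite-dimensional representations of equivariant map algebras}, Trans. Amer. Math. Soc. 364 (2012), 2619--2646.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Iwanami Shoten and Princeton University Press, 1971.

\bibitem{VZB} J. Voight and D. Zureick-Brown, \emph{The canonical ring of a stacky curve}, Mem. Amer. Math. Soc. 277 (2022); arXiv:1501.04657.

\end{thebibliography}

\end{document}
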